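\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\def\R{{\mathbb R}}
\def\D{{\mathcal D}}
\def\e{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Sharp orbital stability and asymptotic stability of peakons\\ for the generalized modified Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the peakons of the generalized modified Camassa-Holm equation, of any order, under arbitrary perturbations of size $\e$ in $H^1(\R)$. Guo, Liu, Liu and Qu proved that a strong solution with nonnegative momentum stays within $C\e^{1/4}$ of the peakon orbit until it breaks, where $C$ depends on a higher Sobolev norm of the datum. We remove the sign condition and the higher norm, and obtain the bound $\e+O(\e^3)$. We also show that the strong solution always breaks within time $O(\e^2)$, so that long-time stability is a question about weak solutions. We introduce an admissibility condition that is satisfied by strong solutions and by peakons, and construct global admissible solutions for all $H^1$ data near a peakon. Every such solution stays within $(1+o(1))\e$ of the orbit for all time, which is optimal in both the exponent and the constant. After time $O(\e^2)$ it is close to the orbit in $W^{1,\infty}$ as well, and it converges to a peakon to the right of a slowly moving ray.
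\end{abstract}

\section{Introduction}

The Camassa-Holm (CH) equation
\[
y_t+uy_x+2u_xy=0,\qquad y=u-u_{xx},
\]
is an integrable model for shallow water waves \cite{CH,FF}. Its solitary waves $ce^{-|x-ct|}$ have a corner at the crest and are known as \emph{peakons}. Constantin and Strauss \cite{CS} proved their orbital stability in $H^1$ by controlling the height of a solution with two conserved quantities. El Dika and Molinet \cite{EM} treated trains of peakons, and Molinet \cite{Mo} proved asymptotic stability for nonnegative momentum $y$. In $W^{1,\infty}$ the CH peakons are unstable \cite{NP}.

A cubic relative of the CH equation is the integrable modified CH (mCH) equation \cite{Fu,OR}
\[
y_t+\big((u^2-u_x^2)y\big)_x=0,\qquad y=u-u_{xx}.
\]
Its peakons and the breaking of its strong solutions were studied in \cite{GLOQ}, and lifespan estimates can be found in \cite{GL2}. For strong solutions with $y\ge0$, orbital stability was proved in \cite{QLL} for one peakon and in \cite{LLQ} for trains. Chen, Di and Liu \cite{CDL} removed the sign condition for a class of cubic equations containing the mCH equation. Global weak solutions whose momentum is a measure were constructed in \cite{Zh,GL1,GL2}, and weak solutions are not unique \cite{GL1}.

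This paper concerns the generalized modified CH (gmCH) equation of Anco and Recio \cite{AR},
\begin{equation}\label{eq}
y_t+\big((u^2-u_x^2)^ny\big)_x=0,\qquad y=u-u_{xx},
\end{equation}
where $n$ is a positive integer. Its strong solutions conserve $E(u)=\|u\|_{H^1}^2$ and a Hamiltonian $F(u)$ of degree $2n+2$ in $(u,u_x)$. Its peakons are $\varphi_c(x-ct)$, where
\begin{equation}\label{peakon}
\varphi_c(x)=ae^{-|x|},\qquad c=\kappa a^{2n},\qquad \kappa=\int_0^1(1-s^2)^n\,ds,\qquad a>0.
\end{equation}
The work closest to ours is that of Guo, Liu, Liu and Qu \cite[Theorem 3.1]{GLLQ}. They consider $u_0\in H^s$, $s>5/2$, with $y_0\ge0$ and $\|u_0-\varphi_c\|_{H^1}<\e<(3-2\sqrt2)a$. They show that, during its lifespan, the strong solution stays within $C\e^{1/4}$ of the translates of $\varphi_c$ in $H^1$. The constant $C$ depends on $\|u_0\|_{H^s}$, a norm that necessarily diverges as $\e\to0$. For trains of peakons with higher-order nonlinearity, see \cite{Li}.

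We improve this theorem in two stages, for every $n$. First, every strong solution satisfies
\[
\inf_{\xi\in\R}\|u(t)-\varphi_c(\cdot-\xi)\|_{H^1}\le\e+C(n)a^{-2}\e^3,\qquad \e=\|u_0-\varphi_c\|_{H^1},
\]
with no further hypothesis (Theorem \ref{strong}). However, we also find that its lifespan is $O(\e^2)$. A stability theorem for strong solutions therefore covers a time interval that shrinks with the perturbation. Our main result, Theorem \ref{main}, covers all $t\ge0$ and all $H^1$ data near $\varphi_c$. It gives global weak solutions, the optimal bound $(1+o(1))\e$, closeness in $W^{1,\infty}$ after time $O(\e^2)$, and asymptotic stability.

The argument of \cite{CS,QLL,GLLQ} rests on the conservation of $F$. It is not available here, since $F$ is not even finite on $H^1$. We keep from \cite{CS} the function $g=u+\sgn(x-\xi)u_x$, where $\xi$ is a maximum point of $u$, and we follow the height $M(t)=\max u(t,\cdot)$ dynamically. The starting point is that, for strong solutions, $M'$ is given by an integral that is at least cubic in $g$. If $g$ is small in $L^\infty$, a monotonicity formula in the spirit of \cite{MM,EM} shows that the total loss of height is $o(\e^2)$.

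There are two difficulties. The first is to choose the weak solutions. The slope $u_x$ solves a scalar balance law with nonconvex flux, and the peakon is a shock that violates Kruzhkov's entropy condition. It is a nonclassical shock without energy dissipation, in the terminology of \cite{LF}. We observe that it does satisfy the inequalities for all \emph{even} entropies. We impose these everywhere, impose the others below the maximum, and require that the maximum is not eroded. The second difficulty is to pass from smallness of $g$ in $L^2$ to smallness in $L^\infty$. We use a De Giorgi iteration, an idea that Silvestre \cite{Si} applied to entropy solutions of conservation laws. At the crest, even entropies cannot detect slopes of the wrong sign. We remove such slopes by testing an odd entropy against the depth of the valleys in the graph of $u$ (Lemma \ref{DG}).

The paper is organized as follows. In Section 2 we reformulate the equation and define admissible solutions. In Section 3 we state and prove the stability theorems. Section 4 is an appendix, in which admissible solutions are constructed and shown to agree with strong solutions.

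\medskip
\noindent\emph{Notation.} Unless stated otherwise, $C$ denotes positive constants that depend only on $n$. We write $|Z|$ for the Lebesgue measure of a set $Z$, and $\|f\|_{W^{1,\infty}}=\max\{\|f\|_{L^\infty},\|f'\|_{L^\infty}\}$. Throughout,
\[
v=u_x,\qquad p=u+v,\qquad q=u-v.
\]

\section{Preliminaries}

We begin with the local theory of strong solutions. We then write \eqref{eq} in a form adapted to the peakon, define admissible solutions and derive their energy balance.

\begin{lemma}[\cite{YLZ}, see also {\cite[Lemma 2.1]{GLLQ}}]
For $u_0\in H^s(\R)$, $s>5/2$, equation \eqref{eq} has a unique maximal strong solution $u\in C([0,T);H^s)\cap C^1([0,T);H^{s-1})$ with $u(0)=u_0$, where $T>0$.
\end{lemma}

Define the polynomials
\begin{gather*}
V(u,v)=(u^2-v^2)^n,\qquad H(u,v)=\int_0^vV(u,s)\,ds,\qquad R(u,g)=\int_0^gs^n(2u-s)^n\,ds,\\
K(u,g)=2\int_0^gs^{n+1}(2u-s)^n\,ds,\qquad S(u,g)=gR_g-R-(u-g)R_u .
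\end{gather*}
They satisfy
\begin{equation}\label{RH}
\begin{gathered}
R(u,q)=\kappa u^{2n+1}-H(u,v),\qquad R(u,p)=\kappa u^{2n+1}+H(u,v),\\
K(u,g)=2uR(u,g)-\frac{g^{n+1}(2u-g)^{n+1}}{n+1}.
\end{gathered}
\end{equation}
The term of lowest order in $g$ of $R$ is a multiple of $u^ng^{n+1}$. In $S$ this monomial receives the factor $(n+1)-1-n=0$. Thus $S$ is divisible by $g^{n+2}$, and
\begin{equation}\label{Sb}
|S(u,g)|\le C\big(|g|^3+|g|^{2n+1}\big)\qquad\text{for }|u|\le2 .
\end{equation}
For $u\in H^1\cap W^{1,\infty}$ put
\begin{gather*}
A(x)=\int_{-\infty}^xe^{x'-x}S(u,q)(x')\,dx',\qquad B(x)=\int_x^\infty e^{x-x'}S(u,p)(x')\,dx',\\
N=N[u]=\tfrac12(B-A),\qquad P=\kappa u^{2n+1}+\tfrac12(A+B).
\end{gather*}
If $\|u\|_{W^{1,\infty}}\le\Lambda$, then $\|N\|_{W^{1,\infty}}\le C\Lambda^{2n+1}$ and $\|N\|_{H^1}\le C\Lambda^{2n}\|u\|_{H^1}$.

\begin{lemma}
For $u\in H^1\cap W^{1,\infty}$ we have
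\begin{equation}\label{PN}
P_x=H+N,\qquad P-N_x=uV+vH_u .
\end{equation}
If $u\in H^2$, then $P=(1-\partial_x^2)^{-1}(Vy)$.
\end{lemma}

\begin{proof}
Let $u\in H^2$. Since $y=q+q_x=p-p_x$ and $R_g(u,q)=R_g(u,p)=V$, the chain rule gives
\[
Vy=(1+\partial_x)R(u,q)+S(u,q)=(1-\partial_x)R(u,p)+S(u,p).
\]
Hence $\tilde P=(1-\partial_x^2)^{-1}(Vy)$ satisfies $\tilde P-\tilde P_x=R(u,q)+A$ and $\tilde P+\tilde P_x=R(u,p)+B$. By \eqref{RH}, $\tilde P=P$ and $P_x=H+N$. Differentiating the last identity and using $P_{xx}=P-V(u-v_x)$ gives the second identity in \eqref{PN}. The general case follows by mollification.
\end{proof}

Equation \eqref{eq} is therefore equivalent to
\begin{equation}\label{HJ}
u_t+H(u,u_x)+N[u]=0,
\end{equation}
which is a rearrangement of the nonlocal form used to define weak solutions in \cite{GLLQ}.

Given an entropy $\eta\in C^1(\R)$, define its flux, its source and its dissipation by
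\begin{gather*}
Q(u,v)=\int_0^vV(u,s)\eta'(s)\,ds,\qquad \Sigma=v\big(Q_u-\eta'(v)H_u\big)-\eta'(v)N_x,\\
\D[\eta]=\Sigma-\partial_t\eta(v)-\partial_xQ(u,v).
\end{gather*}
The distribution $\D[\eta]$ is linear in $\eta$ and vanishes for strong solutions. It does not change if a smooth function of $u$ is added to $Q$, and we use this freedom to normalize $Q$. We also set
\[
M(t)=\sup_xu(t,x),\qquad \Gamma(t)=\{x:u(t,x)=M(t)\}.
\]

\begin{definition}\label{adm}
Let $u_0\in H^1(\R)$ and $0<T\le\infty$. Let $u\in L^\infty(0,T;H^1)$ be Lipschitz on $[t',t'']\times\R$ whenever $0<t'<t''<T$, and let $u(t)\to u(0)=u_0$ in $H^1$ as $t\downarrow0$. We call $u$ an \emph{admissible solution} on $[0,T)$ if
\begin{itemize}
\item[(A1)] equation \eqref{HJ} holds almost everywhere;
\item[(A2)] for every convex $\eta\in C^1$ we have $\D[\eta]\ge0$ in the open set $\{u<M\}$, and for every even convex $\eta\in C^1$ we have $\D[\eta]\ge0$ in $(0,T)\times\R$;
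\item[(A3)] $M'(t)\ge-\max_{\Gamma(t)}N(t,\cdot)$ for almost every $t$ with $M(t)>0$.
\end{itemize}
\end{definition}

\begin{remark}
Strong solutions are admissible. Indeed, as in \cite{CE}, $M'=u_t(t,\xi)=-N(t,\xi)$ for $\xi\in\Gamma(t)$ whenever $M'$ exists. The peakon is admissible too. It satisfies (A1) by \cite[Theorem 2.1]{GLLQ}. For even $\eta$, both $\eta(v)$ and $Q(u,v)$ are continuous across its crest, which gives (A2). Finally $A=B=0$ at the crest, which gives (A3). Admissibility is invariant under the scaling
\begin{equation}\label{scale}
u(t,x)\mapsto\lambda^{-1}u(\lambda^{-2n}t,x),\qquad\lambda>0.
\end{equation}
\end{remark}

We shall use (A2) in the following way. If $\eta_0$ is even and both $\eta_0\pm\eta$ are convex, then $|\D[\eta]|\le\D[\eta_0]$ as measures in $\{u<M\}$. If $\eta$ is also even, this holds everywhere. By mollification, these measures can be tested with Lipschitz functions.

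\begin{lemma}\label{energy}
Let $u$ be admissible and let $\mu=\D[v^2]\ge0$. Then
\begin{equation}\label{pq}
(q^2)_t+\big(K(u,q)+2uA\big)_x=-\mu,\qquad (p^2)_t+\big(K(u,p)+2uB\big)_x=-\mu .
\end{equation}
Moreover $E(u(t))\le E(u_0)$ for every $t$, and $t\mapsto u(t)\in H^1$ is right continuous at almost every $t$.
\end{lemma}

\begin{proof}
For $\eta=v^2$ take $Q=-(pq)^{n+1}/(n+1)$. Then $\Sigma=-2vP$ by \eqref{PN}. Adding the identity $(u^2)_t+2uP_x=0$, we obtain
\[
(u^2+v^2)_t+\Big(2uP-\frac{(pq)^{n+1}}{n+1}\Big)_x=-\mu .
\]
Now subtract or add the $x$-derivative of the same identity. Since $P-P_x=R(u,q)+A$ and $P+P_x=R(u,p)+B$, this gives \eqref{pq}.

The fluxes are integrable in $x$, locally uniformly in $t>0$. So $E(u(t))$ agrees almost everywhere with a nonincreasing function $\bar E$, and $\bar E(0+)=E(u_0)$. Since $u$ is weakly continuous in $H^1$, we have $E(u(t))\le\bar E(t+)$ for every $t$. This proves the energy inequality, and also right continuity at each $t$ with $E(u(t))=\bar E(t)$.
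\end{proof}

The next lemma is a standard quantitative form of the div-curl lemma; see \cite{GP}.

\begin{lemma}\label{dc}
For $i=1,2$, let $a_i,F_i$ be bounded functions on $(t',t'')\times\R$ that vanish for large $|x|$. Suppose that $\|a_i(t)\|_{L^1}\le m$ for almost every $t$, and that $\nu_i=\partial_ta_i+\partial_xF_i$ is a measure of total variation at most $m$. Then $|\iint(a_1F_2-a_2F_1)\,dx\,dt|\le4m^2$.
\end{lemma}

\begin{proof}
By mollification we may assume that the functions are smooth. The quantity $\iint_{x<x'}a_1(t,x)a_2(t,x')\,dx\,dx'$ is bounded by $m^2$. Its time derivative differs from $\int(a_1F_2-a_2F_1)\,dx$ by at most $m\int(|\nu_1|+|\nu_2|)\,dx$. Integrate in $t$.
\end{proof}

The following local existence result is proved in Appendix A.1.

\begin{proposition}\label{local}
Let $\|u_0\|_{H^1}+\|u_0\|_{W^{1,\infty}}\le\Lambda$ and $\max u_0\ge1/2$. There are $\tau=\tau(n,\Lambda)>0$ and an admissible solution with datum $u_0$ that is Lipschitz on $[0,\tau]\times\R$. For every smooth $\eta$ and every bounded interval $I$, the distribution $\D[\eta]$ is a measure on $(0,\tau)\times I$, with total variation bounded in terms of $n,\Lambda,\eta,I$.
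\end{proposition}

\section{Stability of peakons}

We now state the results. The numbers $a$ and $c$ are related by \eqref{peakon}.

\begin{theorem}\label{main}
Let $n\ge1$ and $0<\theta<1/2$. There are $\e_0,L>0$, depending only on $n$ and $\theta$, with the following property. If $u_0\in H^1(\R)$ and
\[
\|u_0-\varphi_c\|_{H^1}\le\e,\qquad 0<\e\le\e_0a,
\]
then there is an admissible solution on $[0,\infty)$ with datum $u_0$. Moreover, let $u$ be any admissible solution with datum $u_0$ on an interval $[0,T)$, and let $\xi(t)$ be any maximum point of $u(t,\cdot)$.
\begin{itemize}
\item[\rm(i)] For all $t\in[0,T)$,
\[
\|u(t)-\varphi_c(\cdot-\xi(t))\|_{H^1}\le(1+\theta)\e,\qquad |M(t)-M(0)|\le\frac{\e^2}{4a}.
\]
\item[\rm(ii)] For $L\e^2a^{-2n-2}<t<T$ the maximum point is unique, $\xi$ is Lipschitz, and
\[
\|u(t)-\varphi_c(\cdot-\xi(t))\|_{W^{1,\infty}}\le\theta a .
\]
\item[\rm(iii)] If $T=\infty$, then $M(t)$ has a limit $a_\infty$ as $t\to\infty$. With $c_\infty=\kappa a_\infty^{2n}$, we have $\|\xi'-c_\infty\|_{L^\infty(t,\infty)}\to0$ and
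\[
\|u(t)-\varphi_{c_\infty}(\cdot-\xi(t))\|_{H^1\cap W^{1,\infty}(\theta ct,\infty)}\to0 .
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{strong}
Let $n\ge1$. There are $C,\e_1>0$, depending only on $n$, with the following property. Let $u_0\in H^s(\R)$, $s>5/2$, let $\e=\|u_0-\varphi_c\|_{H^1}$, and let $u$ be the strong solution, with maximal existence time $T$. Then
\begin{equation}\label{cubic}
\sup_{0\le t<T}\ \inf_{\xi\in\R}\|u(t)-\varphi_c(\cdot-\xi)\|_{H^1}\le\e+Ca^{-2}\e^3 .
\end{equation}
If $\e\le\e_1a$, then $T\le C\e^2a^{-2n-2}$, and every admissible solution with datum $u_0$ coincides with $u$ as long as both are defined.
\end{theorem}

\begin{remark}
If $u_0$ attains its maximum at $0$, its distance to the orbit equals $\|u_0-\varphi_c\|_{H^1}$, by Lemma \ref{CSl} below. Hence neither the first power of $\e$ nor the limiting constant $1$ can be improved in Theorem \ref{main}(i) or in \eqref{cubic}. We do not prove that admissible solutions are unique after breaking. The estimates hold for all of them.
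\end{remark}

The proof is divided into five lemmas. By \eqref{scale} we may take $a=1$, so that $c=\kappa$ and $\varphi_c=\varphi:=e^{-|x|}$. For an admissible solution with $M(t)>0$, let $\xi(t)$ be the leftmost point of $\Gamma(t)$ at which the maximum in (A3) is attained. This is a measurable function of $t$, and $M'\ge-N(t,\xi)$ almost everywhere. Put
\[
\sigma=\sgn(\xi(t)-x),\qquad g=u-\sigma v,\qquad d(t)=\inf_{z\in\R}\|u(t)-\varphi(\cdot-z)\|_{H^1}.
\]
Thus $g=q$ to the left of $\xi$ and $g=p$ to its right. The identities \eqref{dist} below are due to Constantin and Strauss \cite{CS}.

\begin{lemma}\label{CSl}
Let $u\in H^1$ attain its maximum $M>0$ at $\xi$. Then
\begin{equation}\label{dist}
d^2=\|u-\varphi(\cdot-\xi)\|_{H^1}^2=E(u)+2-4M,\qquad \|g\|_{L^2}^2=E(u)-2M^2=d^2-2(M-1)^2 .
\end{equation}
The function $\omega=u-Me^{-|x-\xi|}$ is given by
\begin{equation}\label{om}
\omega(x)=\int_{\min(x,\xi)}^{\max(x,\xi)}e^{-|x-x'|}g(x')\,dx',
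\end{equation}
and for $-\infty\le X<\xi$,
\begin{equation}\label{omb}
\|\omega\|_{H^1(X,\infty)}\le\|g\|_{L^2(X,\infty)},\qquad \|\omega\|_{W^{1,\infty}(X,\infty)}\le2\|g\|_{L^\infty(X,\infty)} .
\end{equation}
If in addition $u$ is Lipschitz and $|u|\le2$, then
\begin{equation}\label{Nb}
|N(\xi)|\le C\int_\R e^{-|x-\xi|}\big(|g|^3+|g|^{2n+1}\big)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Since $\varphi-\varphi''$ is twice the Dirac mass, $\|u-\varphi(\cdot-z)\|_{H^1}^2=E(u)+2-4u(z)$. Together with $g^2=u^2+v^2-\sigma(u^2)_x$, this gives \eqref{dist}. Next, $\omega-\sigma\omega_x=g$ and $\omega(\xi)=0$. This gives \eqref{om} and $\int_X^\infty g^2=\|\omega\|^2_{H^1(X,\infty)}+\omega(X)^2$, hence \eqref{omb}. Finally $N(\xi)=-\frac12\int\sigma e^{-|x-\xi|}S(u,g)\,dx$, so \eqref{Nb} follows from \eqref{Sb}.
\end{proof}

The next lemma is the key step. It turns smallness in measure into pointwise bounds for the slope, even in a box that contains the crest.

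\begin{lemma}\label{DG}
For $\Lambda\ge1$ and $0<\delta<1$ there is $\gamma=\gamma(n,\Lambda,\delta)>0$ with the following property. Let $0<r\le1$ and $r\le\ell\le\Lambda r$. Let $u$ be an admissible solution with $|u|,|v|\le\Lambda$ on $(t_0-r,t_0)\times\R$, and let $k$ be a constant. For $0\le\alpha\le1$ put
\[
\Omega_\alpha=\big\{(t,x):\ 0<t_0-t<(1-\tfrac\alpha2)r,\ \ |x-x_0|<(1-\tfrac\alpha2)\ell\big\}.
\]
\begin{itemize}
\item[\rm(a)] If $k\ge|u|+\delta$ in $\Omega_0$ and $|\Omega_0\cap\{|v|>k\}|\le\gamma r^2$, then $|v|\le k+\delta$ a.e.\ in $\Omega_1$.
\item[\rm(b)] Suppose that, for $t_0-r<t<t_0$, the number $\xi(t)-x_0$ stays in a fixed one of the intervals $(-\ell/2,\ell/2)$, $(\ell,\infty)$, $(-\infty,-\ell)$. If $2\delta\le k\le u-\delta$ in $\Omega_0$ and $|\Omega_0\cap\{\sigma v<k\}|\le\gamma r^2$, then $\sigma v\ge k-\delta$ a.e.\ in $\Omega_1$.
\end{itemize}
\end{lemma}

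\begin{proof}
We may assume $k\le\Lambda$. Define
\begin{align*}
k_\alpha&=k+\alpha\delta,& Z_\alpha&=\Omega_\alpha\cap\{|v|>k_\alpha\}&&\text{in case (a)},\\
k_\alpha&=k-\alpha\delta,& Z_\alpha&=\Omega_\alpha\cap\{\sigma v<k_\alpha\}&&\text{in case (b)}.
\end{align*}
Fix $\alpha\ge0$ and $h>0$ with $\alpha+3h\le1$, and put $m=|Z_\alpha|/r$. In this proof constants may depend on $n,\Lambda,\delta$, and $X\lesssim Y$ means $X\le Ch^{-C}Y$. We claim that
\begin{equation}\label{iter}
|Z_{\alpha+3h}|\lesssim m^2 .
\end{equation}
Given this, the numbers $U_j=r^{-2}|Z_{1-2^{-j}}|$ satisfy $U_{j+1}\le b^{j+1}U_j^2$ for some $b=b(n,\Lambda,\delta)>1$. If $U_0\le\gamma:=b^{-2}$, then $U_j\le b^{-j-2}$ by induction. Hence $|Z_1|=0$, which is the assertion.

\smallskip
\noindent\emph{Step 1: a local entropy estimate.} We use the even convex $C^1$ entropy
\[
\eta_0(v)=(|v|-k_\alpha)_+^2\quad\text{in case (a)},\qquad
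\eta_0(v)=|v|+\frac{(k_\alpha-|v|)_+^2}{2k_\alpha}\quad\text{in case (b)}.
\]
Put $\Phi=\eta_0(v)$ in case (a) and $\Phi=\eta_0(v)-\sigma v$ in case (b). In both cases $\Phi\ge0$, $\Phi=0$ in $\Omega_\alpha\setminus Z_\alpha$, and $\Phi\ge h^2/C$ in $Z_{\alpha+h}$. Let $\chi=\chi_1(t)\chi_2(x)$ be a test function in $\Omega_\alpha$, with $\chi_1,\chi_2\ge0$ and $\chi_2=1$ on the base of $\Omega_{\alpha+h}$. We show that
\begin{equation}\label{cac}
\langle\D[\eta_0],\chi\rangle\le\iint\Phi\chi_t+C\iint_{Z_\alpha}(|\chi_x|+\chi).
\end{equation}
In case (a) this is immediate, since the flux $Q_0$ and the source $\Sigma_0$ of $\eta_0$ are bounded and vanish for $|v|\le k_\alpha$.

In case (b) we have
\[
\int\sigma v\chi_2\,dx=2\chi_2(\xi)M-\int\sigma u\chi_2'\,dx .
\]
By the hypothesis on $\xi$, neither $\chi_2(\xi)$ nor $\sigma\chi_2'$ depends on $t$. Using (A1) and integrating by parts, we find
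\[
\frac d{dt}\int\sigma v\chi_2\,dx=2\chi_2(\xi)\big(M'+N(t,\xi)\big)+\int\sigma\big(H\chi_2'-N_x\chi_2\big)\,dx .
\]
The first term on the right is nonnegative by (A3). Therefore
\[
\langle\D[\eta_0],\chi\rangle\le\iint\Big(\Phi\chi_t+(Q_0-\sigma H)\chi_x+(\Sigma_0+\sigma N_x)\chi\Big).
\]
As $Q_0$ is even in $v$, we can normalize it so that $Q_0=\sgn(v)H$ for $|v|\ge k_\alpha$. Then $\Sigma_0=-\sgn(v)N_x$ for such $v$. So the last two terms vanish where $\sigma v\ge k_\alpha$, and \eqref{cac} follows.

Choose the cutoffs with derivatives of size $C/(hr)$, except that $\chi_1$ drops sharply from $1$ to $0$ at a given time. Then \eqref{cac} gives
\begin{equation}\label{step1}
\operatorname*{ess\,sup}_t\big|\{x:(t,x)\in Z_{\alpha+h}\}\big|+\D[\eta_0](\Omega_{\alpha+h})\lesssim m .
\end{equation}

\smallskip
\noindent\emph{Step 2: the modulus of the slope.} Divide the interval between $k_{\alpha+h}$ and $k_{\alpha+2h}$ into three equal parts. Let $\pi_1,\pi_2\ge0$ be smooth functions of integral one, supported in the first and the last part respectively, with $\|\pi_i\|_{C^1}\lesssim1$. Consider the even entropies and fluxes
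\[
\eta_i(v)=\int_{k_{\alpha+h}}^{|v|}\pi_i(s)\,ds,\qquad Q_i(u,v)=\int_{k_{\alpha+h}}^{|v|}\pi_i(s)V(u,s)\,ds,\qquad i=1,2.
\]
They and their sources vanish in $\Omega_{\alpha+h}\setminus Z_{\alpha+h}$. Since $|\eta_i''|\lesssim\eta_0''$, we have $|\D[\eta_i]|\lesssim\D[\eta_0]$. Take a cutoff $\chi$ on $\{t<t_0\}$ that equals $1$ in $\Omega_{\alpha+2h}$, vanishes outside $\Omega_{\alpha+h}$, and satisfies $|\nabla\chi|\lesssim1/r$. By \eqref{step1}, Lemma \ref{dc} applied to the pairs $(\chi\eta_i,\chi Q_i)$ yields
\[
\Big|\iint\chi^2(\eta_1Q_2-\eta_2Q_1)\Big|\lesssim m^2 .
\]
Here
\[
\eta_1Q_2-\eta_2Q_1=\int_{k_{\alpha+h}}^{|v|}\int_{k_{\alpha+h}}^{|v|}\pi_1(s)\pi_2(s')\big(V(u,s')-V(u,s)\big)\,ds\,ds' .
\]
For $(t,x)\in\Omega_0$ and $s$ between $k_0$ and $k_1$, the derivative $V_v(u,s)=-2ns(u^2-s^2)^{n-1}$ has a fixed sign and modulus at least $\delta^{2n-1}$. So $\eta_1Q_2-\eta_2Q_1$ has a fixed sign, and its modulus is at least $h/C$ once $|v|$ has passed $k_{\alpha+2h}$. In case (a) this proves \eqref{iter}. In case (b) it proves
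\begin{equation}\label{step2}
\big|\Omega_{\alpha+2h}\cap\{|v|<k_{\alpha+2h}\}\big|\lesssim m^2 .
\end{equation}

\smallskip
\noindent\emph{Step 3: the sign of the slope in case} (b). Let $I$ be the closed base of $\Omega_{\alpha+h}$. For $x\in I$, let $u^-(t,x)$ and $u^+(t,x)$ be the maxima of $u(t,\cdot)$ over $I\cap(-\infty,x]$ and $I\cap[x,\infty)$. Put
\[
u^*=u^-\ \text{ for }x\le\xi(t),\qquad u^*=u^+\ \text{ for }x\ge\xi(t),\qquad \zeta=u^*-u\ge0 .
\]
Thus $\zeta$ is the depth of the valleys in the graph of $u$. In the three cases allowed for $\xi$, the function $u^*$ equals $\min(u^-,u^+)$, $u^-$ and $u^+$ respectively. Hence $\zeta$ is Lipschitz in $(t,x)$ with constant $C$. Also $\zeta\le M-u$.

Where $\zeta>0$, the function $u^*$ is locally constant in $x$, so $\zeta_x=-v$. Almost everywhere in $\{\zeta=0\}$ we have $\nabla\zeta=0$ and $\sigma v=\sigma u^*_x\ge0$. In view of \eqref{step2}, it therefore remains to prove
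\begin{equation}\label{step3}
|\Omega_{\alpha+3h}\cap\{\zeta>0\}|\lesssim m^2 .
\end{equation}

Fix $t$ and a component $I'$ of $\{\zeta(t,\cdot)>0\}$. It lies on one side of $\xi$, and $\zeta$ vanishes at its endpoint farther from $\xi$. For $x\in I'$, the value $\zeta(t,x)$ is the integral of $-\sigma v$ over the interval between that endpoint and $x$. In particular $\int_{I'}\sigma v\,dx\le0$. Now $\sigma v\ge-\Lambda$ everywhere, and $\sigma v\ge\delta$ outside $Z_{\alpha+h}$. So both $\sup_{I'}\zeta$ and $|I'|$ are at most $C|\{x\in I':(t,x)\in Z_{\alpha+h}\}|$. By \eqref{step1}, for almost every $t$ in the time interval of $\Omega_{\alpha+h}$,
\begin{equation}\label{zeta}
\sup_x\zeta\lesssim m,\qquad \int_I\zeta\,dx\lesssim m^2 .
\end{equation}
By continuity this holds for every such $t$.

Fix a smooth odd entropy $\eta_3\not\equiv0$, supported in $(-\delta,\delta)$ and nonnegative on $(0,\delta)$. Since $u\ge3\delta$ in $\Omega_0$, its flux satisfies
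\begin{equation}\label{Q3}
vQ_3(u,v)=|v|\int_0^\delta2ns(u^2-s^2)^{n-1}\eta_3(s)\,ds\ge\frac1C\qquad\text{for }|v|\ge\delta .
\end{equation}
By (A2), $|\D[\eta_3]|\le C\D[\eta_0]$ in $\{u<M\}$. Take a cutoff $\chi\ge0$ as in Step 2, now equal to $1$ in $\Omega_{\alpha+3h}$ and vanishing outside $\Omega_{\alpha+2h}$. For $\lambda>0$ the function $\chi(\zeta-\lambda)_+$ is supported in $\{u\le M-\lambda\}$. We cut it off sharply at $t=t_0$, test $\D[\eta_3]$ with it, and let $\lambda\downarrow0$. The result is
\begin{multline*}
\iint_{\{\zeta>0\}}\chi vQ_3\le C\iint\chi|\eta_3(v)|+C\iint\zeta\,(|\nabla\chi|+\chi)\\
+C\sup_t\int\chi\zeta\,dx+C\sup(\chi\zeta)\,\D[\eta_0](\Omega_{\alpha+h}).
\end{multline*}
The first term on the right is $\lesssim m^2$ by \eqref{step2}, because $k_{\alpha+2h}\ge\delta$. The other three are $\lesssim m^2$ by \eqref{zeta} and \eqref{step1}. The contribution of $\{|v|<\delta\}$ to the left side is also controlled by \eqref{step2}. Now \eqref{Q3} gives \eqref{step3}, and the lemma is proved.
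\end{proof}

In the next three lemmas, $u$ is an admissible solution such that
\begin{equation}\label{boot}
d(t)\le2\e\qquad\text{for }0\le t<T_1,
\end{equation}
where $\e\le1/10$ is small in terms of $n$. By \eqref{dist}, we then have $\|g\|_{L^2}\le2\e$, $|M-1|\le\sqrt2\,\e$ and $|u|\le2$.

\begin{lemma}\label{grad}
For $0<t<T_1$ we have $\|v(t)\|_{L^\infty}\le\max\big\{8,\ C(\e^2/t)^{1/(2n+2)}\big\}$.
\end{lemma}

\begin{proof}
Let $\gamma=\gamma(n,2,1/4)$. For $\lambda\ge8$ put $r=64\e^2/(\gamma\lambda^2)\le1$ and $\tau_\lambda=\lambda^{-2n}r$. We claim that
\[
|v|\le2\lambda\ \text{ on }(t-\tau_\lambda,t)\times\R\quad\Longrightarrow\quad\|v(t)\|_{L^\infty}\le\lambda .
\]
Indeed, $|v|>\lambda/2$ implies $|g|>\lambda/4$. At each time this happens on a set of measure at most $64\e^2/\lambda^2=\gamma r$. After the scaling \eqref{scale}, Lemma \ref{DG}(a) therefore applies at every $x_0$, with $\Lambda=2$, $k=1/2$, $\delta=1/4$ and $\ell=r$. The resulting bound passes to the final time by continuity of $u$, which proves the claim.

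Now let $0<t'<t$. On $[t',t]\times\R$ we have $|v|\le2^j\lambda$ for some $j$. Apply the claim successively with $2^{j-1}\lambda,\dots,2\lambda,\lambda$. The waiting times add up to less than $2\tau_\lambda$. Letting $t'\downarrow0$, we obtain $\|v(t)\|_{L^\infty}\le\lambda$ whenever $t>2\tau_\lambda=C\e^2\lambda^{-2n-2}$.
\end{proof}

\begin{lemma}\label{corner}
For $0<\delta<1$ there are $\gamma_1,r_1\in(0,1)$, depending only on $n$ and $\delta$, with the following property. Let $0<r\le r_1$, $[t_0-r,t_0]\subset(0,T_1)$ and $X\in[-\infty,\infty)$. Suppose that, for all $t\in[t_0-r,t_0]$,
\[
\|v(t)\|_{L^\infty}\le8,\qquad X\le\xi(t)-1,\qquad \int_X^\infty g^2\,dx\le\gamma_1r .
\]
Then $|g|\le\delta$ almost everywhere in $(t_0-r/2,t_0)\times(X+1,\infty)$.
\end{lemma}

\begin{proof}
On this time interval $u$ and $M$ are Lipschitz with constant $C$. Hence $M(t_0)-u(t_0,\xi(t))\le Cr$. With $D=\min\{1,|\xi(t)-\xi(t_0)|\}$, formula \eqref{om} gives
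\[
D/2\le M(t_0)(1-e^{-D})\le Cr+\sqrt{rD}.
\]
So $D\le C_0r$ for some $C_0=C_0(n)\ge2$. We require $4C_0r_1\le1$, and conclude that $|\xi(t)-\xi(t_0)|\le C_0r$.

We apply Lemma \ref{DG}, with $\Lambda=4C_0$ and with $\delta'=\delta/12$ in place of $\delta$, to two kinds of boxes. The first has $x_0=\xi(t_0)$ and $\ell=4C_0r$. The others have $x_0>X+1$, $|x_0-\xi(t_0)|\ge2C_0r$ and $\ell=r$. All of them lie in $\{x>X\}$ and satisfy the hypothesis on $\xi$ in part (b). Their inner boxes $\Omega_1$ cover the set in the statement.

Fix one box and put $\bar u=u(t_0,x_0)$. For small $r_1$ we have $|u-\bar u|\le\delta'$ in $\Omega_0$, and $\bar u\ge-\delta'$ by \eqref{om}. With $\gamma_1=\gamma\delta'^2$ we have $|\Omega_0\cap\{|g|>\delta'\}|\le\gamma r^2$.

In $\Omega_0$, the inequality $|v|>|\bar u|+2\delta'$ implies $|g|>\delta'$. So part (a) gives $|v|\le|\bar u|+3\delta'$ in $\Omega_1$. If $\bar u\le4\delta'$, it follows that $|g|\le12\delta'$ in $\Omega_1$. If $\bar u>4\delta'$, then part (b) applies with $k=\bar u-2\delta'$, because $\sigma v<k$ implies $g>\delta'$. It gives $\sigma v\ge\bar u-3\delta'$, and hence $|g|\le4\delta'$ in $\Omega_1$.
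\end{proof}

Once $g$ is uniformly small, the crest moves much faster than the perturbation. To exploit this, define for a curve $Y(t)$
\[
\Psi(x)=\frac14\int_{-\infty}^xe^{-|s|/2}ds,\qquad I_Y(t)=\int\Psi(x-Y)g^2\,dx,\qquad G_Y(t)=\int\Psi'(x-Y)g^2\,dx .
\]

\begin{lemma}\label{mono}
Let $\e\le\delta$, with $\delta$ small in terms of $n$, and suppose that $|g|\le\delta$ almost everywhere in $(t_*,T_1)\times\R$. Then the following hold on $(t_*,T_1)$. The maximum point is unique, $t\mapsto g(t)\in L^2$ is weakly continuous, $\xi$ is Lipschitz, and
\begin{equation}\label{speed}
|\xi'-\kappa|\le C\delta,\qquad M'\ge-C\delta G_\xi .
\end{equation}
Moreover, there is $C_1=C_1(n)$ such that, for almost every $t_1$, every $t>t_1$ and every Lipschitz $Y$ with $Y'\ge C_1\delta$,
\begin{equation}\label{mon}
I_Y(t)+\frac12\int_{t_1}^tY'G_Y\le I_Y(t_1)+C\delta\int_{t_1}^tG_\xi .
\end{equation}
In particular,
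\begin{equation}\label{G}
\int_{t_*}^{T_1}G_\xi\,dt\le C\e^2 .
\end{equation}
\end{lemma}

\begin{proof}
Given $t$, choose $t_j\to t$ with $\|g(t_j)\|_{L^\infty}\le\delta$ and $\xi(t_j)\to\xi^*\in\Gamma(t)$. In the weak limit, the function $g$ formed with $\xi^*$ at time $t$ is bounded by $\delta$. By \eqref{om},
\begin{equation}\label{cone}
u(t,x)\le M-(M-\delta)\big(1-e^{-|x-\xi^*|}\big)\le M-\tfrac14\min\{1,|x-\xi^*|\}.
\end{equation}
Thus $\Gamma(t)=\{\xi^*\}$. It follows that $\xi$ is continuous and that $g$ is weakly continuous.

By \eqref{Nb}, $|N(t,\xi)|\le C\delta G_\xi$, which gives the second bound in \eqref{speed}. In the open set $|x-\xi(t)|<\delta$ we have $u=1+O(\delta)$, $v=\sigma+O(\delta)$ and $N=O(\delta)$. Since $H(1,\pm1)=\pm\kappa$, we get $|u_t+\kappa u_x|\le C\delta$ there. Hence, for small $h>0$,
\[
u\big(t,\xi(t+h)-\kappa h\big)\ge M(t+h)-C\delta h\ge u\big(t+h,\xi(t)+\kappa h\big)-C\delta h\ge M(t)-2C\delta h .
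\]
Together with \eqref{cone}, this shows that $\xi$ is Lipschitz and proves the first bound in \eqref{speed}.

Let $\psi=\Psi(x-Y(t))$ and $\psi_0(t)=\psi(t,\xi(t))$. Multiply the two identities \eqref{pq} by the Lipschitz functions $(\psi-\psi_0)1_{x<\xi}$ and $(\psi-\psi_0)1_{x>\xi}$ respectively, and integrate in $x$. Add the derivative of $\psi_0\|g\|_{L^2}^2=\psi_0(E-2M^2)$. In the sense of distributions in $t$, this gives
\[
I_Y'=-Y'G_Y+\int\Psi'(x-Y)J\,dx-\int\psi\,\mu-4\psi_0MM',
\]
where $J=K(u,g)+2uA$ for $x<\xi$ and $J=K(u,g)+2uB$ for $x>\xi$. By \eqref{Sb} and $|K|\le C|g|^3$,
\[
|J|\le C\delta\big(g^2+e^{-|\cdot|}*g^2\big).
\]
Since $e^{-|\cdot|}*\Psi'\le4\Psi'$, the term containing $J$ is at most $C\delta G_Y$, and so at most $\frac12Y'G_Y$ if $C_1$ is large. The term containing $\mu$ is nonpositive, and the last term is at most $C\delta G_\xi$. This proves \eqref{mon} for almost all $t_1<t$. It extends to every $t$ by weak lower semicontinuity, and to every $t_1$ at which $u$ is right continuous in $H^1$. By Lemma \ref{energy}, these $t_1$ form a set of full measure, which does not depend on $Y$.

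For small $\delta$ we have $\xi'\ge\kappa/2\ge C_1\delta$. Take $Y=\xi$ in \eqref{mon}, absorb the last term and use $I_\xi\le4\e^2$. This gives \eqref{G}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} We prove (i)--(iii) for an arbitrary admissible solution. Global existence is deduced from these estimates in Appendix A.2.

Choose $\delta$ small in terms of $n$ and $\theta$, and then $\e_0\le\delta$ small in terms of $n$, $\theta$ and $\delta$. By \eqref{dist} and Lemma \ref{energy},
\begin{equation}\label{dM}
0\le d(t)^2\le\e^2+4\big(M(0)-M(t)\big).
\end{equation}
Let $T_1$ be the supremum of those $t<T$ for which $M\ge M(0)-\e^2/2$ on $[0,t]$. Since $M$ is continuous, $T_1>0$. By \eqref{dM}, assumption \eqref{boot} holds.

By Lemma \ref{grad}, $|v|\le8$ for $t\ge C\e^2$. We may therefore apply Lemma \ref{corner} with $X=-\infty$ and $r=4\e^2/\gamma_1\le r_1$. It provides $L=L(n,\delta)$ such that $|g|\le\delta$ for $t_*:=L\e^2<t<T_1$.

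For $t<T_1$ with $t\le t_*$, we combine (A3), \eqref{Nb} and Lemma \ref{grad} to get
\begin{equation}\label{layer}
M(0)-M(t)\le C\e^2\int_0^{L\e^2}\Big(1+\frac{\e^2}{t'}\Big)^{\frac{2n-1}{2n+2}}dt'=C(n,L)\,\e^4 .
\end{equation}
For later times we use \eqref{speed} and \eqref{G}. Altogether,
\[
M(0)-M(t)\le C(n,L)\e^4+C\delta\e^2\le\theta\e^2/4\qquad\text{for }0\le t<T_1 .
\]
By continuity $T_1=T$, and (i) follows from \eqref{dM}. By \eqref{dist}, it holds for any choice of the maximum point. Part (ii) follows from Lemma \ref{mono} and \eqref{omb}, since $2\delta+|M-1|\le\theta$.

Now let $T=\infty$. By \eqref{speed} and \eqref{G}, the function $M(t)+C\delta\int_{t_*}^tG_\xi$ is nondecreasing and bounded. Hence $M$ has a limit $a_\infty$. Put $\beta=\theta\kappa$. We may assume $C_1\delta\le\beta/4$, and we have $\xi'\ge\kappa/2>\beta$.

Fix $t_1$ as in Lemma \ref{mono}. For each $t>t_1$, apply \eqref{mon} to the line $Y(t')=\beta(t+t')/4$. As $t\to\infty$ we have $Y(t_1)\to\infty$, and so $I_Y(t_1)\to0$. Therefore
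\[
\limsup_{t\to\infty}\int\Psi(x-\beta t/2)\,g^2(t,x)\,dx\le C\delta\int_{t_1}^\infty G_\xi .
\]
Letting $t_1\to\infty$, we obtain $\|g(t)\|_{L^2(\beta t/2,\infty)}\to0$.

Next apply Lemma \ref{corner} with an arbitrarily small number in place of $\delta$, with the corresponding $r=r_1$, and with $X=\beta t_0/2$. Its hypotheses hold for all large $t_0$. Since $g$ is weakly continuous, we conclude that $\|g(t)\|_{L^\infty(\beta t,\infty)}\to0$. By \eqref{omb} and $M\to a_\infty$, this proves the convergence of $u$ in (iii).

Finally, $N(t,\xi)\to0$ by \eqref{Nb}. For large times we can thus repeat the proof of the first bound in \eqref{speed}, with $a_\infty,c_\infty$ in place of $1,\kappa$ and with arbitrarily small $\delta$. This gives $\xi'\to c_\infty$.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{strong}.} Let $\e_1$ and $L$ be the constants of Theorem \ref{main} for $\theta=1/4$, and suppose that $\e\le\e_1$. The strong solution is admissible, and $u_x(t,\cdot)$ is continuous. Since $\varphi'$ has a jump of size $2$, the estimate in Theorem \ref{main}(ii) cannot hold at any time. Hence $T\le L\e^2$. Now \eqref{dM} and \eqref{layer} give $d(t)^2\le\e^2+C\e^4$, which implies \eqref{cubic}.

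If $\e>\e_1$, conservation of $E$ gives $d(t)\le\e+2\sqrt2\le\e+2\sqrt2\,\e_1^{-3}\e^3$. The coincidence of admissible and strong solutions is proved in Appendix A.3.\qed

\section{Appendix}

This section contains the construction of admissible solutions and their comparison with strong solutions. We use two classical results.

\smallskip
\noindent(K) \emph{Kruzhkov's theorem} \cite{Kr}. Let $b\in C_c^\infty(\R)$, and let $H$ be modified for large $|\rho|$ so that its derivatives are bounded. For bounded compactly supported data, the equation $\rho_t+H(b(x),\rho)_x=0$ has a solution that is compactly supported in $x$ and continuous in time with values in $L^1$. Its $L^\infty$ norm grows at rate at most $\sup|b'H_u|$. For convex $\eta\in C^1$ it satisfies
\[
\nu[\eta]:=b'\,(Q_u-\eta'H_u)(b,\rho)-\partial_t\eta(\rho)-\partial_xQ(b,\rho)\ge0 .
\]
As $H(b,0)=0$, it also satisfies $|\rho|_t+\big(\sgn(\rho)H(b,\rho)\big)_x\le0$. In our application $\rho$ stays in the range where $H$ is not modified.

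\smallskip
\noindent(T) \emph{Compensated compactness} \cite{Ta}, \cite[Chapter 5]{Ev}. Let $v^h$ be bounded, and let $b^h$ converge locally uniformly to a continuous function $u$. Suppose that $\partial_t\eta(v^h)+\partial_xQ(b^h,v^h)$ is locally bounded in the space of measures for each smooth $\eta$. Then a subsequence of $v^h$ converges in $L^2_{loc}$. Indeed, Murat's lemma and the div-curl lemma show that the Young measure at almost every $(t,x)$ satisfies Tartar's commutation relation for the flux $H(u(t,x),\cdot)$. This flux is not affine on any interval, so the Young measure is a Dirac mass.

\medskip
\noindent\textbf{A.1. Proof of Proposition \ref{local}.} Here constants may depend on $\Lambda$, and on $\eta$ when an entropy is involved. In each time step we reflect the part of the graph to the right of the crest in the horizontal line through the crest. We evolve the result by Kruzhkov's flow, fold it back, and add the nonlocal term. The reflection is compatible with the equation because $H$ is odd in $v$.

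\smallskip
\noindent\emph{The scheme.} Call a function \emph{simple} if it is continuous, compactly supported, affine on each of finitely many pieces, and attains a positive maximum at exactly one point. Every $f\in H^1\cap W^{1,\infty}$ with $\max f>0$ is an $H^1$ limit of simple functions with $W^{1,\infty}$ norms at most $\|f\|_{W^{1,\infty}}+o(1)$. To see this, cut off $f$, interpolate on a fine grid, and raise one of the highest nodes slightly.

Let $h>0$ and $t_j=jh$. By a simple approximation of $f$ we mean one for which the error in $H^1$ and the increase of the $W^{1,\infty}$ norm are at most $h^2$. Let $U_0$ be a simple approximation of $u_0$. Suppose that $U_j$ is simple, with maximum $M_j$ at $\xi_j$. Let $b_j$ be a mollification of $U_j$ with $\|b_j-U_j\|_{L^\infty}\le h$. On $[t_j,t_{j+1}]$, let $\rho$ be given by (K) with $b=b_j$ and $\rho(t_j)=\sgn(\xi_j-x)U_j'$. For $t_j\le t<t_{j+1}$ put
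\[
z=-M_j+\int_{-\infty}^x\rho\,dx',\qquad u^h=M_j-|z|,\qquad v^h=u^h_x,\qquad b^h=b_j .
\]
Then $z_t=-H(b_j,\rho)$, and $z=\pm M_j$ near $x=\pm\infty$. Therefore $u^h(t_j)=U_j$, the function $u^h(t)$ has compact support and maximum $M_j$, and almost everywhere
\[
v^h=-\sgn(z)\rho,\qquad |v^h|=|\rho|,\qquad u^h_t+H(b^h,v^h)=0 .
\]
Put $W_j=u^h(t_{j+1}-)$, and let $U_{j+1}$ be a simple approximation of $W_j-hN[W_j]$.

\smallskip
\noindent\emph{Uniform bounds.} As long as $\|u^h\|_{W^{1,\infty}}\le\Lambda+1$, this norm grows by at most $Ch$ per step, and $\|u^h(t)-u^h(t')\|_{L^\infty}\le C(|t-t'|+h)$. So for small $h$ the scheme is defined on an interval $[0,\tau]$, $\tau=\tau(n,\Lambda)$, on which these bounds hold and $\|u^h(t)-u_0\|_{L^\infty}\le1/8$. In particular, all maximum points lie in the compact set $\{u_0\ge1/4\}$.

Let $\nu_j$ be the mass of $\nu[\rho^2]$ in the $j$-th step. The source of the entropy $\rho^2$ is $O(\rho^2)$. Also $|u^h_t|\le C|\rho|$ and $\|N[W_j]\|_{H^1}\le C\|W_j\|_{H^1}$. Hence $E(U_{j+1})+\nu_j\le(1+Ch)E(U_j)+Ch^2$, and
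\begin{equation}\label{Eh}
E(u^h(t))\le e^{Ct}E(u_0)+Ch,\qquad \sum_j\nu_j\le C .
\end{equation}

\smallskip
\noindent\emph{Entropy production.} Within a step, define $\nu^h[\eta]$ like $\nu[\eta]$, with $v^h$ in place of $\rho$. For even $\eta$ we have $\nu^h[\eta]=\nu[\eta]$. For every convex $\eta$ we have $\nu^h[\eta]\ge0$ in $\{z\ne0\}=\{u^h<M_j\}$, since there it equals locally $\nu[\eta]$ or $\nu[\eta(-\,\cdot)]$.

Let $\eta$ be smooth and odd. Let $s_\lambda$ be smooth, odd and nondecreasing, and equal to $\sgn$ outside $(-\lambda,\lambda)$. By the product rule, $\nu^h[\eta]$ is the distributional limit, as $\lambda\to0$, of
\[
-s_\lambda(z)\,\nu[\eta]+s_\lambda'(z)\big(\rho\,Q(b_j,\rho)-H(b_j,\rho)\eta(\rho)\big).
\]
We have $|\nu[\eta]|\le C\nu[\rho^2]$, and the second term is bounded by $Cs_\lambda'(z)|\rho|$. Multiply the inequality for $|\rho|$ in (K) by $s_\lambda'(z)$, and note that $|\rho|z_t+\sgn(\rho)Hz_x=0$. It follows that $\int s_\lambda'(z)|\rho|\,dx$ is nonincreasing in $t$. At $t=t_j$ it equals $2$ for small $\lambda$, because $U_j$ is simple. Splitting an entropy into its even and odd parts, we conclude that $\nu^h[\eta]$ has mass at most $C(\nu_j+h)$ in the $j$-th step, for every smooth $\eta$.

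The jump of $\eta(v^h)$ at $t_{j+1}$ is
\begin{equation}\label{jump}
-h\,\eta'(W_j')\,\partial_xN[W_j]+O(h^2)\qquad\text{in }L^1_{loc}(\R).
\end{equation}
By \eqref{Eh}, the distributions $\partial_t\eta(v^h)+\partial_xQ(b^h,v^h)$ are therefore uniformly bounded measures on $(0,\tau)\times I$, for each bounded interval $I$.

\smallskip
\noindent\emph{Passage to the limit.} Along a subsequence, $u^h$ and $b^h$ converge locally uniformly to a Lipschitz function $u$. Moreover $\max_xu^h\to M$ uniformly, $b^h_x\to v$ weakly-$*$, and $v^h\to v$ in $L^2_{loc}$ by (T).

We also need strong convergence at the discrete times. Put $W^h(t)=W_j$ on $[t_j,t_{j+1})$. Then $W^h\to u$ locally uniformly. For $\phi\in C_c^\infty(\R)$, the function $t\mapsto\int\phi\,(v^h)^2dx$ has uniformly bounded variation, by the estimates above. Hence $\iint\phi\big((W^h_x)^2-(v^h)^2\big)=O(h)$, and so $W^h_x\to v$ in $L^2_{loc}$. Along a further subsequence, $\partial_xN[W^h]\to N_x$ in $L^2_{loc}$, and $N[W^h(t)]\to N[u(t)]$ locally uniformly for almost every $t$.

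We can now pass to the limit in the equation for $u^h$ and in the entropy balances, including the jumps \eqref{jump}. The only factor that converges merely weakly is $b^h_x$, and it multiplies a strongly convergent one. A compact subset of $\{u<M\}$ lies in $\{u^h<\max_xu^h\}$ for small $h$. We obtain (A1), the bound on $\D[\eta]$, and (A2) for smooth entropies. Approximation gives (A2) for $C^1$ entropies.

Let $x_j$ be a maximum point of $W_j$. Then $M_{j+1}\ge M_j-hN[W_j](x_j)-h^2$. As $h\to0$ and $t_j\to t$, every limit point of $x_j$ lies in $\Gamma(t)$. Summing over $j$ and using Fatou's lemma, we get
\[
M(t'')-M(t')\ge-\int_{t'}^{t''}\max_{\Gamma(t)}N(t,\cdot)\,dt,
\]
which is (A3). Finally, \eqref{Eh} gives $E(u(t))\le e^{Ct}E(u_0)$. Together with weak continuity, this shows that $u(t)\to u_0$ in $H^1$ as $t\downarrow0$.\qed

\medskip
\noindent\textbf{A.2. Proof of global existence in Theorem \ref{main}.} Let $a=1$. By Theorem \ref{main}(i) and Lemma \ref{grad}, every admissible solution whose datum is $\e$-close to $\varphi$ satisfies $M\ge1/2$ and
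\[
\|u(t)\|_{H^1}+\|u(t)\|_{W^{1,\infty}}\le\Lambda(t):=C(1+1/t)^{1/(2n+2)}.
\]
Fix a partition $(s_i)_{i\in\mathbb Z}$ of $(0,\infty)$, locally finite in that interval, with $s_{i+1}-s_i\le\tau(n,\Lambda(s_i))$. By mollifying $u_0-\varphi$ we obtain Lipschitz data $u_0^m\to u_0$ in $H^1$ with $\|u_0^m-\varphi\|_{H^1}\le\e$. Proposition \ref{local} gives a solution $u^m$ with datum $u_0^m$ up to some time $s_{i_m}\le1/m$. We continue it by applying the same proposition on each interval $[s_i,s_{i+1}]$, $i\ge i_m$.

The concatenation is admissible. Indeed, the part of $\D[\eta]$ on the line $t=s_i$ is the weak limit of $\eta(v(t))$ as $t\uparrow s_i$, minus $\eta(v(s_i))$. It is bounded, and it is nonnegative for convex $\eta$. So the a priori bound applies at every restart, and $u^m$ is global. By Proposition \ref{local}, for smooth $\eta$ the measures $\D[\eta]$ are bounded on each compact subset of $(0,\infty)\times\R$, uniformly for large $m$.

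We have $\|u^m_t\|_{L^\infty}\le C\Lambda(t)^{2n+1}$, which is integrable at $t=0$. Thus the $u^m$ are equicontinuous in time with values in $L^\infty$. Since they stay close to translates of $\varphi$, their maximum points are uniformly bounded on bounded time intervals. Along a subsequence, $u^m\to u$ locally uniformly, $\max_xu^m\to M$ locally uniformly, and $u^m_x\to u_x$ in $L^2_{loc}((0,\infty)\times\R)$ by (T). Conditions (A1)--(A3) pass to the limit as in A.1. Finally $E(u(t))\le E(u_0)$, and $u(t)\to u_0$ uniformly as $t\downarrow0$. Hence $u(t)\to u_0$ in $H^1$.\qed

\medskip
\noindent\textbf{A.3. Proof of the last assertion of Theorem \ref{strong}.} We use the relative entropy method of Dafermos and DiPerna; see \cite{Da}. Let $\bar u$ be the strong solution and $u$ an admissible solution with the same datum. Put $U=(u,u_x)$ and $\bar U=(\bar u,\bar u_x)$. Since $uV_v+vV_u=0$, there is a polynomial $f(u,v)$ of degree $2n+2$ with $\nabla f=(uV+vH_u,\,H)$. By \eqref{PN} and \eqref{HJ},
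\begin{align*}
\frac d{dt}\langle u,\bar u\rangle_{H^1}&=\int\Big(\nabla f(U)\cdot\bar U_x-U\cdot\partial_x\nabla f(\bar U)\Big)dx\\
&=\int\Big(\nabla f(U)-\nabla f(\bar U)-\nabla^2f(\bar U)(U-\bar U)\Big)\cdot\bar U_x\,dx .
\end{align*}
The terms inserted in the second line are exact derivatives. On compact subintervals of $[0,T)$, both $\bar U$ and $\bar U_x$ are bounded. Since $E(u(t))\le E(u_0)=E(\bar u(t))$, we obtain
\[
\|u(t)-\bar u(t)\|_{H^1}^2\le C(\bar u)\int_0^t\big(1+\|u_x(t')\|_{L^\infty}\big)^{2n-1}\|u(t')-\bar u(t')\|_{H^1}^2\,dt' .
\]
The weight is integrable by Lemma \ref{grad}, so Gronwall's inequality gives $u=\bar u$.\qed

\end{document}
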